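\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{remark}[equation]{Remark}
\newenvironment{rmk}{\begin{remark}\rm}{\end{remark}}

\newcommand{\Cr}{{\mathfrak C}}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\e}{\varepsilon}
\def\a{\alpha}
\def\g{\gamma}
\def\de{\delta}
\def\d{\partial}
\def\k{\kappa}
\def\s{\sigma}

\begin{document}

\title{Betti numbers under a radial curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which part of Gromov's Betti number theorem holds for
$n$-manifolds whose curvature is nonnegative only along the minimizing
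geodesics from one point. The fundamental group is generated by $100^n$
elements, while each of $b_2,\dots,b_{n-2}$ can be arbitrarily large.
Every closed $4$-manifold without $1$-handles, such as the K3 surface, has
a metric with radial curvature $\ge 1$ and diameter almost $\pi$.
We also find all von Mangoldt planes that bound the Betti numbers of the open
manifolds of dimension $\ge 4$ compared with them.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian $n$-manifold with a basepoint $p$,
and let $r$ denote the distance to $p$. A tangent $2$-plane is called
{\it radial\,} if it contains the velocity of a minimizing geodesic that starts
at $p$. We say that $M$ has {\it radial curvature $\ge G$\,} if every radial
plane at every point $x$ has sectional curvature $\ge G(r(x))$.

Conditions of this kind go back to Klingenberg~\cite{Kli}. For suitable $G$ they
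imply Toponogov comparison for triangles with a vertex at
$p$~\cite{Mac, IMS, KT}, which has led to sphere theorems~\cite{Mar, KO} and to
finiteness theorems. For instance, an open manifold of nonnegative radial
curvature has finite topological type~\cite{Mac}, and the same is true for many
other lower bounds~\cite{KT}.

These finiteness theorems do not say how large the topology can be. For
nonnegative sectional curvature Gromov bounded the number of generators of the
fundamental group~\cite{Gro78} and all the Betti numbers~\cite{Gro81} in terms of
$n$. Abresch~\cite{Abr} extended the latter estimate to lower bounds that decay
with $r$, but are still imposed on all planes. Both of Gromov's arguments use
comparison away from the basepoint, so neither applies to radial curvature.
We show that the first conclusion remains true and the second one does not.

\begin{thm}\label{thm: pi1}
If $M$ has nonnegative radial curvature, then $\pi_1(M)$ is generated by at most
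$100^n$ elements.
\end{thm}

\begin{thm}\label{thm: betti}
For any $n\ge 4$ and any $k$ there is a closed simply connected $n$-manifold of
positive radial curvature with $b_i\ge k$ for all $2\le i\le n-2$.
\end{thm}

Together they settle the matter in every dimension and degree, for any field of
coefficients.

\begin{cor}\label{cor: betti}
Let $0\le i\le n$. The Betti number $b_i$ is bounded on the class of closed
$n$-manifolds of nonnegative radial curvature if and only if
$i\in\{0,1,n-1,n\}$.
\end{cor}

Thus Gromov's theorem holds for closed manifolds of nonnegative radial curvature
exactly when $n\le 3$. In dimension four much more is true.

\begin{thm}\label{thm: four}
Let $X$ be a closed connected smooth $4$-manifold that has a handle decomposition
without $1$-handles. Then for every $\e>0$ it admits a metric with radial
curvature $\ge 1$ and diameter $>\pi-\e$.
\end{thm}

The hypothesis holds for the smooth hypersurfaces in $\mathbb{CP}^3$~\cite{Har},
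the elliptic surfaces $E(k)$~\cite[Section 8.3]{GS}, many knot surgeries on
them~\cite{LY}, and all connected sums of such manifolds. Whether it holds for
every closed simply connected $4$-manifold is Problem 4.18 of~\cite{Kir}.
Theorems~\ref{thm: betti} and~\ref{thm: four} contrast with, or parallel, the
following facts.
\begin{itemize}
\item A manifold with sectional curvature $\ge 1$ and diameter $>\frac\pi2$ is
homeomorphic to a sphere~\cite{GrSh}. Marenich~\cite{Mar} proved the same for
radial curvature $\ge1$, with the diameter replaced by the radius
$\min_x\max_y d(x,y)$. By Theorem~\ref{thm: four} the diameter sphere theorem
itself fails for radial curvature, even with $\pi-\e$ in place of $\frac\pi2$.
\item Positive Ricci curvature also allows large Betti numbers~\cite{SY, Per} and
almost maximal diameter on manifolds other than spheres~\cite{And, Ots}. However,
the K3 surface, to which Theorem~\ref{thm: four} applies, does not even admit
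positive scalar curvature.
\end{itemize}

We now turn to open manifolds. A {\it von Mangoldt plane\,} $M_m$ is $\R^2$ with a
smooth complete metric $dr^2+m(r)^2d\theta^2$ whose curvature $G_m=-m''/m$ is
non-increasing. Let $o$ be its origin, and let $\Cr_m$ be the set of points $q$
such that every unit vector at $q$ makes an angle $\le\frac\pi2$ with a ray from
$q$. Belegradek, Choi and Innami~\cite{BCI} studied this set because it controls
critical points: if $M$ is open and has radial curvature $\ge G_m$, then each
critical value of $r$ is the distance from $o$ to a point of
$\Cr_m$~\cite[Lemma 1.1]{BCI}. In particular, if $\Cr_m=\{o\}$, then $M$ is
diffeomorphic to $\R^n$. As soon as $\Cr_m$ is any larger, the Betti numbers are
unbounded.

\begin{thm}\label{thm: open}
Let $M_m$ be a von Mangoldt plane with $\Cr_m\neq\{o\}$.
\begin{enumerate}
\item[\textup{(i)}] If $X$ is as in Theorem~\textup{\ref{thm: four}}, then the
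complement of a point in $X$ admits a complete metric with radial curvature
$\ge G_m$.
\item[\textup{(ii)}] For any $n\ge4$ and any $k$ there is a complete open
$n$-manifold with radial curvature $\ge G_m$ and $b_i\ge k$ for all
$2\le i\le n-2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor: open}
For a von Mangoldt plane $M_m$ and $n\ge4$ the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $\Cr_m=\{o\}$;
\item[\textup{(b)}] every complete open $n$-manifold with radial curvature
$\ge G_m$ is diffeomorphic to $\R^n$;
\item[\textup{(c)}] the Betti numbers of these manifolds are uniformly bounded.
\end{enumerate}
\end{cor}

Taking for $M_m$ a sheet of a two-sheeted hyperboloid, we see that the punctured
K3 surface has a complete metric of positive radial curvature. So neither the
Gromoll--Meyer theorem~\cite{GM} nor the soul theorem~\cite{CG} extends to radial
curvature.

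In the examples, the complement of a ball is a thin neighborhood of a spine, as
in Weinstein's construction of metrics with a prescribed kind of cut
locus~\cite{Wei}. A lower curvature bound requires the spine to be almost convex.
This is achieved by letting its dimension drop along long cusps. In dimension
four, spines of the required shape come from Turaev's shadows~\cite{Tur}.
We do not know which simply connected manifolds of dimension $\ge5$ admit
positive radial curvature, nor whether the hypothesis of Theorem~\ref{thm: four}
can be weakened to simple connectivity.

{\bf Structure of the paper.}
Section~\ref{sec: notations} fixes notation. Theorem~\ref{thm: pi1} is proved in
Section~\ref{sec: pi1}, which is independent of what follows it.
Section~\ref{sec: thin} introduces the class of thin manifolds, and
Section~\ref{sec: collapse} contains the main metric construction.
Theorem~\ref{thm: betti} is proved in Section~\ref{sec: closed}, and
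Theorems~\ref{thm: four} and~\ref{thm: open} in Section~\ref{sec: graft}.
An elementary smoothing lemma is left to Appendix~\ref{sec: smoothing}.

\section{Notations and conventions}\label{sec: notations}

All manifolds are smooth. A {\it segment\,} is a minimizing geodesic of unit
speed. The unit round metric on $S^k$ is denoted by $\s_k$, and the unit disc
bundle of a Euclidean vector bundle $V$ by $D(V)$. A lower bound for a symmetric
form by a number refers to its values on unit vectors.

If $N$ is a Riemannian manifold with boundary, we call a $2$-plane in $N$
{\it radial\,} if it contains the velocity of a shortest path from a point to
$\d N$. The second fundamental form of $\d N$ is
$\II(w,w)=\langle\nabla_w\nu,w\rangle$, where $\nu$ is the outer unit normal, so
that $\II=1$ for the unit Euclidean ball.

For a metric $dr^2+g_r$, the plane spanned by $\d_r$ and a unit vector
$w\perp\d_r$ has curvature $\mathcal R(w,w)$, where
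\begin{equation}\label{form: radial}
\mathcal R=-\tfrac12\, g_r''+\tfrac14\, g_r'\,g_r^{-1}g_r'.
\end{equation}
Only derivatives in $r$ occur here. If along some $r$-line $g_r$ is diagonal with
entries $j_i(r)^2$, then the eigenvalues of $\mathcal R$ are $-j_i''/j_i$.

If $v,w$ are $g$-orthonormal, then the curvatures $K$, $\tilde K$ of their span in
the metrics $g$, $e^{-2f}g$ satisfy
\begin{equation}\label{form: conformal}
e^{-2f}\tilde K\ge K+\Hess f(v,v)+\Hess f(w,w)-|\nabla f|^2,
\end{equation}
and a principal curvature $k$ of the boundary becomes $e^{f}(k-\d_\nu f)$.

We need the following form of the hinge theorem of~\cite{Mac}.

\begin{fact}\label{fact: hinge}
If $M$ has nonnegative radial curvature, and $u$ is the initial vector of a
segment from $x$ to $p$, then $r(\exp_x w)\le |w-r(x)u|$ for all $w\in T_xM$.
\end{fact}
\begin{proof}
Let $c$ be a unit speed geodesic, let $\g\colon[0,\ell]\to M$ be a segment from
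$p$ to $c(0)$, and let $P$ be the parallel field along $\g$ with
$P(\ell)=\dot c(0)$. The curves $\g_s(t)=\exp_{\g(t)}(stP/\ell)$ join $p$ to
$c(s)$, so $r(c(s))^2\le\ell\int|\dot\g_s|^2$, with equality at $s=0$. At $s=0$
the right hand side has first derivative $2\ell\langle\dot\g(\ell),\dot c(0)\rangle$
and second derivative $\le2$. Such a bound from above is available at every point
of $c$ (at $p$ it is trivial). Hence $r(c(s))^2-s^2$ is concave, and it lies below
the line of that slope. This is the asserted inequality.
\end{proof}

\section{Short generators of the fundamental group}\label{sec: pi1}

In this section $M$ has nonnegative radial curvature. Let $\Gamma=\pi_1(M)$ act on
the universal cover $\tilde M$, fix a lift $\tilde p$ of $p$, and set
$|\g|=d(\tilde p,\g\tilde p)$. The lift of $r$, also denoted by $r$, is the
distance to the orbit $\Gamma\tilde p$. A unit vector $u$ at $x\in\tilde M$ is a
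{\it nearest direction\,} if $\exp_x(r(x)u)\in\Gamma\tilde p$. For such $u$
Fact~\ref{fact: hinge} gives
\begin{equation}\label{form: hinge}
r(\exp_xw)\le|w-r(x)u|\qquad\text{for all } w\in T_x\tilde M.
\end{equation}
Note that $\tilde M$ need not have nonnegative radial curvature at $\tilde p$,
because most segments from $\tilde p$ do not project to segments. We will use
only (\ref{form: hinge}).

The first lemma is a special case of the shortness of the gradient exponential
map~\cite{Pet}.

\begin{lem}\label{lem: short}
If $v,v'\in T_{\tilde p}\tilde M$ satisfy $r(\exp v)=|v|$ and $r(\exp v')=|v'|$,
then $d(\exp v,\exp v')\le|v-v'|$.
\end{lem}
\begin{proof}
For $t\in(0,1]$ set $a(t)=\exp(tv)$, $b(t)=\exp(tv')$ and $\ell(t)=d(a(t),b(t))$.
Then $-t\dot a$ is $r(a)$ times a nearest direction, and likewise for $b$. If
$\ell>0$, let $e$, $e'$ be the initial vectors of a segment from $a$ to $b$ and of
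its reverse. By (\ref{form: hinge})
\[
r(b)^2\le r(a)^2+2t\ell\langle e,\dot a\rangle+\ell^2,\qquad
r(a)^2\le r(b)^2+2t\ell\langle e',\dot b\rangle+\ell^2 .
\]
Adding these and using the first variation formula, we get $\ell'\le\ell/t$ almost
everywhere. So $\ell/t$ is non-increasing, and it tends to $|v-v'|$ as $t\to0$.
\end{proof}

Fix a subgroup $H\neq\Gamma$, and scale the metric so that the shortest elements
outside $H$ have length $2$. We call the coset $\g H$ the {\it color\,} of the
point $\g\tilde p$, and also of any nearest direction that leads to this point.
Points of different colors are at distance $\ge2$.

Let $S(x)$ be the set of colors of the orbit points nearest to $x$. Since the
orbit is discrete, $S(y)\subset S(x)$ for all $y$ near $x$. Hence the set
$\mathcal W$ of points with at least two colors is closed, and $S$ is locally
constant off $\mathcal W$. Clearly $r\ge1$ on $\mathcal W$.

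\begin{lem}\label{lem: two colors}
If $u,v$ are nearest directions at $x$ of different colors, then
$r(x)\,|u-v|\ge2$. In particular, if $r(x)<2/\sqrt3$, then $S(x)$ has at most two
elements.
\end{lem}
\begin{proof}
Apply $\exp_x$ to the line segment from $r(x)u$ to $r(x)v$. The resulting path
joins points of different colors, so it meets $\mathcal W$. By (\ref{form: hinge})
we have $r\le\frac12r(x)|u-v|$ along it, which proves the first claim. Among any
three unit vectors there are two at distance $\le\sqrt3$.
\end{proof}

The next lemma says that walls between different pairs of colors stay apart as
long as $r$ is close to $1$.

\begin{lem}\label{lem: walls}
If $x,y\in\mathcal W$ and $S(x)\cup S(y)$ has at least three elements, then
\[
F(x,y):=d(x,y)+\tfrac12\big(r(x)+r(y)\big)\ge 1+\tfrac1{30}.
\]
\end{lem}
\begin{proof}
The set of such pairs is closed and $\Gamma$-invariant, and the sublevel sets of
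$F$ are compact modulo $\Gamma$. So we may assume that $(x,y)$ minimizes $F$ on
this set, and that $r(x)\le r(y)$. Suppose $F(x,y)<1+\frac1{30}$. Then
$\ell:=d(x,y)<\frac1{30}$, $r(x)<\frac{31}{30}$ and $r(y)<\frac{32}{30}$. By
Lemma~\ref{lem: two colors} each of $x,y$ has exactly two colors, so $x\ne y$.
Call the colors of $x$ red and blue.

Let $e$ be the initial vector of a segment from $x$ to $y$. If $u$ is any nearest
direction at $x$, then (\ref{form: hinge}) and $1\le r(x)\le r(y)$ give
$2\langle e,u\rangle\le\ell$. If $u$ is red and $v$ is blue, then
$|u-v|^2>3.74$ by Lemma~\ref{lem: two colors}, so $|u+v|<0.51$. Therefore
\begin{align*}
\langle e+0.3u,\,u-v\rangle
&=\langle e,u+v\rangle-2\langle e,v\rangle+0.15\,|u-v|^2\\
&>-0.51-0.04+0.56>0 .
\end{align*}
Fix a red $u$. The inequality holds for all blue $v$, so by the first variation
formula the point $\exp_x s(e+0.3u)$ is closer to the red points than to the blue
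ones for small $s>0$. Likewise, for a fixed blue $v$ the point
$\exp_xs(e+0.3v)$ is closer to the blue points.

It follows that for small $s$ there is $w$ on the line segment from $e+0.3u$ to
$e+0.3v$ such that $x_s:=\exp_x(sw)$ lies in $\mathcal W$, and then
$S(x_s)=S(x)$. Since $\langle w,e\rangle\ge0.7$ and $|w|\le1.3$, we have
$d(x_s,y)\le\ell-0.7s+o(s)$ and $r(x_s)\le r(x)+1.3s$. Hence $F(x_s,y)<F(x,y)$ for
small $s$, which contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: pi1}]
Following~\cite{Gro78}, let $\g_i$ be a shortest element outside the subgroup
$H_{i-1}$ generated by $\g_1,\dots,\g_{i-1}$, as long as $H_{i-1}\ne\Gamma$. Write
$|\g_i|=2r_i$. Let $v_i$ be the initial vector, and $q_i$ the midpoint, of a
segment from $\tilde p$ to $\g_i\tilde p$. Then $r(q_i)=r_i$. Indeed, if
$d(q_i,\g\tilde p)<r_i$, then $\g$ and $\g^{-1}\g_i$ are shorter than $\g_i$, so
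both lie in $H_{i-1}$, which is impossible.

Fix $i<j$, and apply the above with $H=H_{i-1}$, so that $1=r_i\le r_j$. The points
$q_i,q_j$ lie in $\mathcal W$, and their colors include the three distinct cosets
$H$, $\g_iH$, $\g_jH$. Set $\ell=d(q_i,q_j)$. Since $r_j-1\le\ell$,
Lemma~\ref{lem: walls} gives $\ell\ge\frac1{45}$.

There are two opposite nearest directions at $q_i$, so (\ref{form: hinge}) yields
$r_j^2\le1+\ell^2$. If $\theta$ is the angle between $v_i$ and $v_j$, then
$\ell^2\le1+r_j^2-2r_j\cos\theta$ by Lemma~\ref{lem: short}. The two inequalities
give $r_j\cos\theta\le1$. So if $\theta<\frac\pi2$, then
\[
\tfrac1{45^2}\le\ell^2\le(r_j-\cos\theta)^2+\sin^2\theta\le\tan^2\theta .
\]
In any case $|v_i-v_j|>\frac1{46}$. The balls of radius $\frac1{92}$ about the $v_i$
are thus disjoint, and comparing volumes shows that the process stops after at
most $93^n$ steps.
\end{proof}

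\section{Thin manifolds}\label{sec: thin}

Let $n\ge4$, and consider the following data.
\begin{enumerate}
\item[(T1)] A compact $(n-1)$-manifold $W$ with nonempty boundary, and a Euclidean
line bundle $\Lambda$ over $W$.
\item[(T2)] A compact manifold $A$ whose components have dimensions between $1$
and $n-2$, and a Euclidean vector bundle $V$ over $A$ with $n$-dimensional total
space.
\item[(T3)] An embedding $\d A\subset\d W$ whose normal bundle $E$ has a flat
orthogonal connection, and a bundle isometry
$V|_{\d A}\cong E\oplus\Lambda|_{\d A}$.
\end{enumerate}
The normal bundle of $\d A$ in $\d D(\Lambda)$ is $E\oplus\Lambda|_{\d A}$. So (T3)
identifies $D(V|_{\d A})$ with a tubular neighborhood of $\d A$ in $\d D(\Lambda)$,
and after rounding corners we get a compact $n$-manifold $D(\Lambda)\cup D(V)$. A
manifold diffeomorphic to one of this form is called {\it thin}. A closed manifold
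is called {\it thin\,} if the complement of an open ball in it is thin.

The following lemma restates Turaev's theorem that $4$-dimensional
$2$-handlebodies have shadows; see~\cite[Chapter IX]{Tur} and~\cite{Cos}. We
include the proof.

\begin{lem}\label{lem: shadow}
A closed connected $4$-manifold $X$ that has a handle decomposition without
$1$-handles is thin.
\end{lem}
\begin{proof}
Turning the decomposition upside down, we see that the complement $N$ of a ball in
$X$ is built from handles of index $\le2$. As $X$ is simply connected, it is
orientable. So $N$ is obtained from $\Sigma\times D^2$, where $\Sigma$ is a disc
with holes, by attaching $2$-handles along a framed link $\mathcal L$.

After an isotopy, $\mathcal L$ lies in $\mathrm{int}\,\Sigma\times S^1$, and its
projection $\Delta\subset\Sigma$ is an immersed curve with transverse double
points. Moving $\mathcal L$ in the $S^1$ direction, we arrange that near each
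double point the $S^1$-coordinate is constant on both strands and takes opposite
values on them. The line in $\R^2$ spanned by this coordinate is then a function
on $\Delta$. It extends to a smooth map $\ell\colon\Sigma_0\to\mathbb{RP}^1$, where
$\Sigma_0$ is a closed regular neighborhood of $\Delta\cup\d\Sigma$. Set
\[
W=\{(x,v)\in\Sigma_0\times D^2:\ v\in\ell(x)\},\qquad
\Lambda_{(x,v)}=\ell(x)^\perp .
\]
Up to rounding corners $D(\Lambda)=\Sigma_0\times D^2$, and
$\mathcal L\subset\d W$.

Let $\Sigma_1$ be the closure of $\Sigma\setminus\Sigma_0$. Let $A$ be the disjoint
union of $\Sigma_1\times\{0\}$ and the cores of the $2$-handles, and let $V$ be the
trivial bundle of rank $2$. Then $\d A$ is embedded in $\d W$, and $E$ is flat
because it has rank one. The isometry in (T3) is the tautological one along
$\d\Sigma_1$, and is given by the framing along $\mathcal L$. These data
produce $N$.
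\end{proof}

Examples in higher dimensions are obtained by the classical spinning construction.

\begin{lem}\label{lem: spin}
For any $n\ge4$ and any $k$ there is a thin closed simply connected $n$-manifold
whose homology in degree $i$ is free of rank $k\binom{n-4}{i-2}$ for
$2\le i\le n-2$.
\end{lem}
\begin{proof}
For $n=4$ take the connected sum of $k$ copies of $\mathbb{CP}^2$. Suppose that $X$
is an example of dimension $n$, and let $N=D(\Lambda)\cup D(V)$ be the complement
of a ball in $X$. Set $X'=(N\times S^1)\cup(\d N\times D^2)$.

Choose a point $q\in\d W\cap\d N$ away from the gluing region, and a small disc
$D^{n-1}\subset\d N$ about $q$. The complement of a ball in $X'$ is
\[
N'=(N\times S^1)\cup(D^{n-1}\times D^2),
\]
which is $N\times S^1$ with a $2$-handle attached along $\{q\}\times S^1$. This
circle has trivial normal bundle in $\d W\times S^1$. So $N'$ is thin, with $W$
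and $A$ replaced by $W\times S^1$ and $(A\times S^1)\sqcup D^2$. Moreover, $N'$ is
homotopy equivalent to $(N\times S^1)/(\{q\}\times S^1)$. Hence it is simply
connected, and $\tilde H_i(N')=\tilde H_i(N)\oplus\tilde H_{i-1}(N)$.
\end{proof}

\section{Collapsing a thin manifold to its spine}\label{sec: collapse}

It is easy to make the boundary of a manifold small and convex. The point of the
following result is that for a thin manifold this can almost be done with positive
radial curvature.

\begin{prop}\label{prop: collapse}
Let $N$ be a thin manifold with boundary, and let $g_*$ be a metric on $\d N$. For
every $\e>0$ there is a metric $g$ on $N$ such that
\begin{enumerate}
\item[\textup{(1)}] all radial planes have curvature $\ge1/\e$;
\item[\textup{(2)}] $\II\ge-\e$;
\item[\textup{(3)}] $g|_{\d N}\le\e g_*$, and every point is within $\e$ of $\d N$.
\end{enumerate}
\end{prop}
\begin{proof}
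In Steps 1--2 we realize $N$ as a neighborhood of a spine that has cusps of length
about $L$. The boundary then fails to be convex only by $O(L^{-2})$, while Step 3
shows that its size is $O(L)$. In Steps 4--5 a conformal change makes the radial
curvature positive, and a rescaling finishes the proof. The letter $C$ stands for
positive constants independent of the parameters $L\ge1$ and $\de>0$.

{\bf Step 1.}\ \
We build a manifold $U$ with metrics $g_L$ out of three pieces. Fix a metric on
$\d A$. The bundles $E$ and $\Lambda$ are flat, so the total spaces of $E$ and
$E\oplus\Lambda$ over $\d A$ get metrics that are locally products of $\d A$ with
the Euclidean fiber. We write $y$ for a vector in $E$, and $z$ for the coordinate
in $\Lambda$, which is defined up to sign.

Identify a tubular neighborhood of $\d A$ in $\d W$ with $D(E)$, and introduce a
corner along its boundary. Then $\d W$ consists of two faces, $D(E)$ and $\d_0W$.
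Choose a metric on $W$ that near $D(E)$ is the product of $D(E)$ and an interval,
and such that $\II\ge0$ on $\d_0W$. (Start with any metric that has this form near
$D(E)$, and multiply it by $e^{2f}$. Here $f$ vanishes on $\d_0W$ and near $D(E)$,
and $\d_\nu f$ is nonnegative, and large wherever convexity fails.) Enlarge $W$
slightly across $\d_0W$ to a manifold $W^+$, keeping the product form. Let $s$ be
the signed distance to $\d_0W$, negative in $W$. It is smooth for small $|s|$,
where it equals $|y|-1$ near $D(E)$ and satisfies
\begin{equation}\label{form: hess s}
\Hess s\ge-C|s|.
\end{equation}
The first piece of $U$ is the total space of $\Lambda$ over $W^+$, with the locally
product metric.

The second piece, the {\it neck}, is $[0,1]\times(E\oplus\Lambda)|_{\d A}$ with
coordinates $x,y,z$. We give the interval the metric $\xi_L(x)^2dx^2$, where
$1\le\xi_L\le L$, and $\xi_L$ equals $1$ near the endpoints and $L$ on
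$[\frac13,\frac23]$.

The third piece is the total space of $V$ with a connection metric. We choose the
metric on $A$ to be a product near $\d A$, and the orthogonal connection to be
pulled back there from the flat connection on $E\oplus\Lambda$. The gradient flow
of $|v|^2$, $v\in V$, scales the fibers and preserves the horizontal distribution,
so $\Hess|v|^2\ge0$.

Attach the first piece to the neck at $x=0$, and the third piece at $x=1$. Fix a
smooth function $\phi\colon[0,1]\to[0,1]$ that equals $1$ on $[0,\frac13]$ and $0$
on $[\frac23,1]$. The {\it spine\,} is the compact set
\[
\mathcal S=W\ \cup\ \{z=0,\ |y|\le\phi(x)\}\ \cup\ A .
\]
We work in a fixed neighborhood of $\mathcal S$, on which the metrics $g_L$ are
smooth. They are all locally isometric to $g_1$, so their curvatures are bounded
independently of $L$. Also $g_1\le g_L\le L^2g_1$.

{\bf Step 2.}\ \
Fix a smooth function $\beta$ on $\R$ that vanishes on $(-\infty,-1]$, and such
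that $\beta''$ is non-decreasing, is positive on $(-1,\infty)$, and satisfies
$\beta''(t)+\beta''(-t)=2$. Then $\beta(t)+\beta(-t)=t^2+c_0$, where
$c_0=2\beta(0)\le1$, and $\beta(t)\ge t^2$ for $t\ge0$. Set
\[
B(y,a)=\beta(|y|-a)+\beta(-|y|-a).
\]
The function $\beta(t-a)+\beta(-t-a)$ is convex in $(t,a)$ and even in $t$.
Therefore $B$ is smooth and convex in $(y,a)$. For small $\de$ define
\[
h_\de=\begin{cases}
z^2+\de^2\beta(s/\de)&\text{on the first piece,}\\
z^2+\de^2B\big(y/\de,\ \phi(x)/\de\big)&\text{on the neck,}\\
|v|^2+c_0\de^2&\text{on the third piece.}
\end{cases}
\]
The formulas agree near $x=0$ and near $x=1$, so $h_\de$ is smooth. It does not
depend on $L$. Set $N_\de=\{h_\de\le2\de^2\}$. On $N_\de$ all arguments of $\beta$
are $\le\sqrt2$, so the corresponding values of $\beta'$ are bounded.

We claim that with respect to $g_L$
\begin{gather}
|\nabla h_\de|\le C\de\ \text{ on }N_\de,\qquad
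|\nabla h_\de|\ge\de/\sqrt2\ \text{ on }\d N_\de,\label{form: grad}\\
\Hess h_\de\ge-C\de\,(\de+L^{-2})\ \text{ on }N_\de.\label{form: hess}
\end{gather}
The first bound is clear. For the second one, join a point of $\d N_\de$ to
$\mathcal S$ by a path of length $\le\sqrt2\de$ that is straight in the coordinates
$(s,z)$, $(y,z)$ or $v$. Along this path $h_\de$ is convex and drops from $2\de^2$
to at most $\de^2$.

We check (\ref{form: hess}) piece by piece. On the first piece the only term of
$\Hess h_\de$ that may be negative is $\de\,\beta'(s/\de)\Hess s$. It vanishes
unless $|s|\le\sqrt2\de$, so (\ref{form: hess s}) applies. On the neck, by
convexity of $B$, the only such term is $\de\,\d_aB\,\Hess\phi$, and
$|\Hess\phi|\le CL^{-2}$. On the third piece $\Hess h_\de\ge0$.

In particular, $N_\de$ is a compact manifold with smooth boundary. Its part in the
first piece is $D(\Lambda)$ with rounded corners, and its part in the third piece
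is a disc bundle in $V$. Its part in the neck is a bundle of convex bodies about
the zero section, which radial scaling identifies with
$[0,1]\times D(E\oplus\Lambda)$. So $N_\de$ is diffeomorphic to $N$. We fix a small
$\de_0$ and identify $N$ with $N_{\de_0}$.

{\bf Step 3.}\ \
In this step we use the metric $g_1$. On each piece $h_\de/\de^2$ has the form
$\Psi(\zeta/\de)$, where $\zeta$ stands for $(s,z)$, $(y,\phi,z)$ or $v$, and
$\Psi$ is a convex function with $\Psi(0)\le1$. So on $\d N_\de$
\[
-\de\,\d_\de(h_\de/\de^2)=d\Psi_{\zeta/\de}(\zeta/\de)\ \ge\ 2-\Psi(0)\ \ge\ 1 .
\]
This quantity is also $\le C$, because $t\beta'(t)$ is bounded for $t\le\sqrt2$. By
(\ref{form: grad}), as $\de$ increases, $\d N_\de$ moves outwards with normal speed
$\upsilon\in(0,C]$. By (\ref{form: grad}) and (\ref{form: hess}) it has
$\II\ge-C$.

Following the normal trajectories, we get diffeomorphisms
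$f_\de\colon\d N\to\d N_\de$, $\de\le\de_0$, with
\[
\tfrac{d}{d\de}\,f_\de^*g_1=f_\de^*(2\upsilon\,\II)\ge-Cf_\de^*g_1 .
\]
Integrating from $\de$ to $\de_0$ gives $f_\de^*g_1\le Cg_*$, and hence
\begin{equation}\label{form: size}
f_\de^*g_L\le CL^2g_* .
\end{equation}
By isotopy extension, $f_\de$ extends to a diffeomorphism $N\to N_\de$.

{\bf Step 4.}\ \
From now on $\de=L^{-2}$ and $h=h_\de$. Give $N_\de$ the metric
\[
\bar g=e^{-2\sqrt L\,h}\,g_L .
\]
Moving along a fiber of $\Lambda$ or $V$ shows that every point is within
$\sqrt2\de$ of the boundary. We claim that there is $c>0$ such that for all
large $L$
\begin{equation}\label{form: vertical}
\Hess h(v,v)\ge c
\end{equation}
whenever $v$ is a $g_L$-unit vector tangent to a $\bar g$-shortest path to
$\d N_\de$. The Hessian is taken with respect to $g_L$.

Suppose not. Then there are $L\to\infty$ and initial vectors $v_L$ of such paths
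with $\limsup\Hess h(v_L,v_L)\le0$. Divide $g_L$, $\bar g$ and $h$ by $\de^2$, which
does not change the values of the Hessian on unit vectors. About the foot points of
$v_L$ both metrics converge to the Euclidean metric, smoothly on compact sets.
After passing to a subsequence, $h/\de^2$ converges smoothly to a function
\[
\Psi=z^2+b(y)\qquad\text{on}\quad
\R^n=\R_z\times\R^k_y\times\R^{n-k-1},
\]
where either $k=0$ and $b=0$, or $k=1$ and $b=\beta$, or $b=B(\,\cdot\,,a)$ for a
constant $a\ge0$.

Indeed, on the first piece the first two cases occur, according as $s/\de$ tends
to $-\infty$ or stays bounded. The third piece gives the third case with $a=0$. On
the neck the derivatives of $\phi/\de$ in the rescaled metric tend to zero. If
$\phi/\de$ stays bounded, we get the third case. If it tends to infinity, the
second summand of $B$ disappears, and we get one of the first two cases.

In each case $0\le\Hess b\le2$, the form $\Hess b$ is positive definite where
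$b>0$, and $b$ vanishes to second order where $b=0$. In the third case this holds
because $b$ is a function of $t=|y|$ whose second derivative
$\beta''(t-a)+\beta''(-t-a)$ lies in $[0,2]$, and is positive exactly where $b>0$.

The paths subconverge to a line segment, of some length $t\ge0$ and direction $v$,
from a point $(z,y,\cdot\,)$ to the level set $\{\Psi=2\}$. It meets this level set
orthogonally, so $v\in\R_z\times\R^k_y$. It is no longer than a segment from the
same point to the level set parallel to the $z$-axis, so $t\le\sqrt2-|z|$. Finally,
$\Hess\Psi(v,v)\le0$ at the initial point. This forces $v\in\R^k_y$ and $b(y)=0$.

If $t=0$, then $v$ is parallel to $\nabla\Psi$, which at this point is parallel to
the $z$-axis, a contradiction. If $t>0$, then $2-z^2=b(y+tv)<t^2$. Hence
$t>\sqrt{2-z^2}\ge\sqrt2-|z|$, again a contradiction. This proves
(\ref{form: vertical}).

{\bf Step 5.}\ \
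Since $\de=L^{-2}$, estimate (\ref{form: hess}) reads $\Hess h\ge-C\de^2$. By
(\ref{form: conformal}), (\ref{form: grad}) and (\ref{form: vertical}), for large
$L$ the radial planes of $\bar g$ have curvature at least
\[
-C+c\sqrt L-C\sqrt L\,\de^2-CL\de^2\ \ge\ \tfrac c2\sqrt L .
\]
The boundary has $\II\ge-C\de$ in the metric $g_L$, and hence
$\II\ge-C\de-C\sqrt L\,\de\ge-CL^{-3/2}$ in the metric $\bar g$. Also
$\bar g\le g_L$.

Let $g$ be the pullback of $L^{-5/2}\bar g$ to $N$. Its radial curvature is at least
$\frac c2L^3$, it has $\II\ge-CL^{-1/4}$, and $g|_{\d N}\le CL^{-1/2}g_*$ by
(\ref{form: size}). So (1)--(3) hold for large $L$.
\end{proof}

\begin{rmk}\label{rmk: tube}
By a {\it tube\,} we mean a smooth metric
\[
d\tau^2+J^2dx^2+\Phi^2\s_{n-2},\qquad 0\le\tau\le\tau_0,
\]
on the product of an interval and an $(n-1)$-disc. Here $J,\Phi$ are functions of
$(x,\tau)$, and $x$ is the arclength on the axis $\tau=0$.

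If a component of $A$ is an interval, then the part of $(N,g)$ over it is a tube in
which $J$, $\Phi$ depend only on $\tau$. For large $L$ this tube is much longer
than the largest distance to $\d N$, and the $\tau$-lines are the shortest paths to
the boundary. So $\tau_0\le\e$, and $j=J$ and $j=\Phi$ satisfy $j''\le-j/\e$ and
$j'(\tau_0)\ge-\e\, j(\tau_0)$. The maps $f_\de$ are radial in the tube. Hence the
coordinates on its boundary do not depend on $\e$, apart from a rescaling of $x$.
\end{rmk}

\section{Closed manifolds of positive radial curvature}\label{sec: closed}

A small and almost convex boundary sphere can be filled by a ball, however
complicated its metric is. The reason is that (\ref{form: radial}) involves no
derivatives along the sphere.

\begin{lem}\label{lem: cap}
Let $\k,R>0$ with $\k R<\frac\pi2$, and let $c<\k^2$. Let $(N,g)$ be a complete
Riemannian manifold with $\d N=S^{n-1}$ whose radial curvature is $\ge\k^2$ near
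$\d N$, and such that
\[
g|_{\d N}<\k^{-2}\sin^2(\k R)\,\s_{n-1},\qquad \II>-\k\cot(\k R).
\]
Then $D^n\cup N$ has a smooth complete metric that agrees with $g$ outside $D^n$
and an arbitrarily thin collar of $\d N$, and has the following properties with
respect to the center $p$ of $D^n$. On $D^n$ and on the collar the radial curvature
is $>c$. Elsewhere the radial planes are those of $(N,g)$.
\end{lem}
\begin{proof}
Choose $t_0>0$ with $\k(R+t_0)<\frac\pi2$ and $\II>-\k\cot\k(R+t_0)$. Fix a smooth
concave function $\mu$ with $\mu(t)=t$ for $t\le\frac12$ and $\mu(t)=1$ for
$t\ge2$. For $a>0$ set
\begin{equation}\label{form: j}
j_1(r)=\k^{-1}\sin\k r,\qquad k(r)=a\sin\k(r+t_0),\qquad j_0=k\,\mu(j_1/k).
\end{equation}
The function $k^2(j_1/k)'$ is constant, so
\[
j_0''+\k^2j_0=k\,\mu''(j_1/k)\,\big((j_1/k)'\big)^2\le0 .
\]
Also $j_0=j_1$ near $0$. If $a$ is small, then $j_0=k$ near $R$, and
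$j_0(R)^2\s_{n-1}<g|_{\d N}$.

Write $g|_{\d N}=\s_{n-1}(P\,\cdot\,,P\,\cdot\,)$, where $P$ is a positive
self-adjoint endomorphism of $TS^{n-1}$. Its eigenvalues lie between $j_0(R)$ and
$j_1(R)$. So $P=j_0(R)(1-T)+j_1(R)\,T$ for a smooth self-adjoint $T$ with
eigenvalues in $(0,1)$. For $r\in(0,R]$ set
\[
P_r=j_0(r)(1-T)+j_1(r)\,T,\qquad g_r=\s_{n-1}(P_r\,\cdot\,,P_r\,\cdot\,).
\]
Near $r=0$ the metric $dr^2+g_r$ has constant curvature $\k^2$, so it is a smooth
metric on $D^n$. Along each $r$-line $g_r$ is diagonal in an eigenbasis of $T$, and
its entries are squares of convex combinations of $j_0$ and $j_1$. Hence the radial
curvature is $\ge\k^2$, the boundary metric is $g|_{\d N}$, and the boundary has
second fundamental form $\ge\k\cot\k(R+t_0)$.

Glue $D^n$ to $N$ using the normal collars, and extend $r$ to $N$ as
$R+d(\,\cdot\,,\d N)$. Near $r=R$ the metric has the form $dr^2+g_r$, and the jump
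$g'_{R-}-g'_{R+}$ is twice the sum of the two second fundamental forms. It is
positive definite, so by Lemma~\ref{lem: smoothing} we can smooth $g_r$ near $r=R$
keeping the curvature of the planes through $\d_r$ greater than $c$.

In the new metric $r$ is still $1$-Lipschitz, and the $r$-lines are unchanged.
Therefore $r$ is the distance to $p$, and the segments from $p$ are the radii of
$D^n$ continued by shortest paths from $\d N$.
\end{proof}

\begin{thm}\label{thm: thin}
Every thin closed manifold admits a metric of positive radial curvature.
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop: collapse} to the complement of a ball, with
$g_*=\s_{n-1}$ and a small $\e$. Then apply Lemma~\ref{lem: cap} with $\k=R=1$ and
$c=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: betti} and Corollary~\ref{cor: betti}]
The theorem follows from Theorem~\ref{thm: thin} and Lemma~\ref{lem: spin}. It gives
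the ``only if'' part of the corollary. Conversely, the dimension of $H^1(M)$ with
coefficients in a local system of rank one is at most the number of generators of
$\pi_1(M)$. By Theorem~\ref{thm: pi1} and Poincar\'e duality, $b_1$ and $b_{n-1}$
are at most $100^n$.
\end{proof}

\section{Large diameter and von Mangoldt planes}\label{sec: graft}

To prove the remaining results we graft a thin manifold onto the narrow end of an
almost cylindrical cone. Let $\a>0$, and let $Z$ be a complete manifold with
boundary that carries a metric
\begin{equation}\label{form: Z}
dx^2+w(x)^2\s_{n-1},\quad x\ge-3,\qquad
w(x)=\cos\a x+\sin\a x\ \text{ for }x\le4 .
\end{equation}
Either $x$ is unbounded, or $Z$ closes up smoothly to a ball. Set
$Z_4=\{x\ge4\}$. For small $\a$ all sectional curvatures outside $Z_4$ are
$\ge\a^2$.

\begin{prop}\label{prop: graft}
Let $X$ be a thin closed $n$-manifold. If $\a$ is small enough, then for every such
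$Z$ there is a complete manifold $M$ that contains $Z_4$ as a closed domain, and a
basepoint $p\notin Z_4$, such that the radial curvature is $\ge\a^2/2$ outside
$Z_4$. If $Z$ is noncompact, then $M$ is diffeomorphic to the complement of a point
in $X$. If $Z$ is a ball and $n=4$, then $M$ is diffeomorphic to $X$.
\end{prop}
\begin{proof}
We use polar coordinates $(\theta,\omega)\in[0,\pi]\times S^{n-2}$ on the sphere
$S^{n-1}$ that is to be filled by Lemma~\ref{lem: cap}.

{\bf Step 1.}\ \
Let $N=D(\Lambda)\cup D(V)$ be the complement of a ball in $X$. Add to $W$ a disc
$D^{n-1}$, and add to $A$ an interval that joins the boundary of this disc to the
old $\d W$. This attaches a ball by a $1$-handle, and does not change $N$. Cut $N$
across the middle of the new tube, discard the side that contains the new ball, and
call the rest $N^-$.

The discarded part of $\d N$ is a standard disc. So by the disc theorem we can
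identify $\d N$ with $S^{n-1}$ in such a way that $N^-\cap\d N=\{\theta\ge2.6\}$,
and near $\theta=2.6$ the coordinate along the tube is a function of $\theta$,
while its angular coordinate is $\omega$. Give $N$ the metric of
Proposition~\ref{prop: collapse} for $g_*=\s_{n-1}$, and let $\tau_0\le\e$ be the
radius of the tube; see Remark~\ref{rmk: tube}. We will take $\a$ small first, and
then $\e$ small.

{\bf Step 2.}\ \
On the spheres of $Z$ write $\s_{n-1}=d\psi^2+\sin^2\psi\ \s_{n-2}$. Then $Z$ is
obtained by rotating a strip with coordinates $(x,\psi)$, $0\le\psi\le\pi$, and
metric $dx^2+w^2d\psi^2$.

In the flat strip consider the quarter circle of radius $\pi$ about $(0,0)$ that
runs from $(\pi,0)$ to $(0,\pi)$, continued along the line $\psi=\pi$. Smooth it by
letting the curvature drop to zero over a short interval, and rescale slightly so
that it ends up on the same line. We get a smooth convex curve $\g_0(t)$,
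$0\le t\le6.5$, parametrized by flat arclength and lying in $\{-2<x<3.5\}$. It has
curvature $<1/3.1$, lies on a circle centered on the line $\psi=0$ while
$\psi\le3$, and lies on the line $\psi=\pi$ for $t\ge5.5$.

Now use the metric $dx^2+w^2d\psi^2$. Let $\g(t)$ be the parallel curve at distance
$\tau_0$ from $\g_0(t)$, on the side of the center of the circle. Join $\g(6.5)$ to
$\g_0(6.5)$ by a segment. The resulting path cuts off a region of the strip that
contains $\{x\ge4\}$. Rotating this region gives a domain $Y\subset Z$, and rotating
$\g$ gives a smooth hypersurface $Q\subset\d Y$. The part of $Y$ along $t\ge5.5$ is
a tube of radius $\tau_0$ about the geodesic $\psi=\pi$.

The principal curvatures of $Q$ with respect to the outer normal $\nu$ of $Y$ are
minus the curvature of $\g$, and $\d_\nu\log(w\sin\psi)$. For $w=1$ and a circle of
radius $\rho$, the latter equals $-\psi\cot\psi/\rho\ge-1/\rho$. Where
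$\psi\ge\frac\pi2$ the contribution of $\sin\psi$ is nonnegative, because $\nu$
points towards smaller $\psi$. On $[-3,4]$ we have $w\to1$ smoothly as $\a\to0$. So
for small $\a$ and $\e$
\begin{equation}\label{form: II Q}
\II>-1/3.05 .
\end{equation}
Parametrize $Q$ by the cap $\{\theta\le2.6\}$, setting $t=2.5\,\theta$. On $\g_0$ we
have
\[
\sin\psi\le\min(1,\,2.5\,\theta)\le2.6\sin\theta .
\]
So for small $\a$ and $\e$ the induced metric satisfies
\begin{equation}\label{form: g Q}
g\le2.7^2\,\s_{n-1}.
\end{equation}

{\bf Step 3.}\ \
The tubes of $Y$ and $N^-$ have the same radius. In both of them the functions
$j=J,\Phi$ satisfy $\d_\tau^2j\le-\a^2j$, and $\d_\tau j>-j/3.05$ at $\tau_0$. These
inequalities are preserved by convex combinations, and so are the conditions for
smoothness at the axis. Using a cutoff function of $x$, interpolate $J$ and $\Phi$
over $5.8\le t\le6.2$, so that for $t\ge6.2$ they are the functions of the tube of
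$N^-$. Then attach $N^-$ to $Y$, and call the result $N'$.

The radial curvature of $N'$ is $\ge\a^2$ outside $Z_4$. Indeed, in the unchanged
part of $Y$ this bound holds for all planes. In the modified part the shortest
paths to the boundary are $\tau$-lines. In $N^-$ they are the same as in $N$.

Estimate (\ref{form: II Q}) holds on all of $\d N'$. The two caps parametrize
$\d N'$ by $S^{n-1}$, smoothly except that the coordinate along the tube has a
corner as a function of $\theta$ at $\theta=2.6$. We round this corner keeping the
slope at most $2.5$ in absolute value. Since $J\le1$ and $\Phi\le\tau_0$ in the
tube, (\ref{form: g Q}) then holds on all of $S^{n-1}$.

For small $\a$ we have $\a^{-1}\sin3\a>2.7$ and $\a\cot3\a>1/3.05$. So
Lemma~\ref{lem: cap} applies to $N'$ with $\k=\a$, $R=3$ and $c=\a^2/2$, and
produces the metric on $M=D^n\cup N'$.

If $Z$ is a ball, then so is $Y$, and $N'$ is diffeomorphic to $N$. For $n=4$ it
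follows that $M$ is diffeomorphic to $X$, because every diffeomorphism of $S^3$
extends to $D^4$~\cite{Cer}. If $Z$ is noncompact, then $M$ is the complement of a
point in a closed manifold $D^n\cup N$. Moving this point to the center of $D^n$
shows that, whatever the gluing map, $M$ is diffeomorphic to the interior of $N$.
\end{proof}

\begin{rmk}\label{rmk: w}
Let $K$ be a smooth non-increasing function on $[-3,\infty)$ with $K=\a^2$ on
$[-3,4]$ and $|K|\le\a^2$ on $[4,5]$. Extend $w$ in (\ref{form: Z}) as a solution of
$w''+Kw=0$. Then
\[
w(5)=1+O(\a),\qquad w'(5)=\a+O(\a^2).
\]
The function $1-(w')^2-Kw^2$ is positive at $x=-3$, and has derivative
$-K'w^2\ge0$. The sectional curvatures of (\ref{form: Z}) lie between $K$ and
$(1-(w')^2)/w^2$. So they are all $\ge K(x)$ as long as $w$ stays positive.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm: four}]
By Lemma~\ref{lem: shadow}, $X$ is thin. Fix a small $\a$, let $\eta>0$ be much
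smaller, and choose $K$ as in Remark~\ref{rmk: w} with $K=\eta^2$ on $[5,\infty)$.
There
\[
w=a\sin\big(\eta(x-5)+\vartheta\big),\qquad\eta\cot\vartheta=w'(5)/w(5)\ge\a/2 .
\]
So $\vartheta\to0$ as $\eta\to0$, and $w$ first vanishes at
$x_*=5+(\pi-\vartheta)/\eta$, with slope $-a\eta=O(\a)$.

We round off the conical tip. Take a small $t_0\in(0,1)$ and use the variable
$t=x_*-t_0-x$, in which $w=a\sin\eta(t+t_0)$. Replace $w$ by the function $j_0(t)$
of (\ref{form: j}) with $\k=\eta$. It equals $\eta^{-1}\sin\eta t$ near $t=0$, and
equals $w$ for $t\ge t_0$ because $a\eta$ is small. On $[0,t_0]$ it is increasing and
satisfies $j_0''\le-\eta^2j_0$, so $1-(j_0')^2-\eta^2j_0^2\ge0$. We obtain a smooth
ball $Z$ with sectional curvature $\ge\eta^2$.

Proposition~\ref{prop: graft} gives a metric on $X$ with radial curvature
$\ge\eta^2$, in which the tip is at distance $\ge(\pi-\vartheta)/\eta$ from $p$.
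Multiply the metric by $\eta^2$, and take $\eta$ so small that $\vartheta<\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: open}]
By Lemmas~\ref{lem: shadow} and~\ref{lem: spin}, it suffices to construct a complete
metric with radial curvature $\ge G_m$ on the complement of a point in a thin closed
manifold $X$. By rescaling, it is enough to do so with $G_m$ replaced by
$G^\eta(t)=\eta^2G_m(\eta t)$ for some $\eta>0$.

By~\cite[Lemma 3.15]{BCI}, the assumption $\Cr_m\ne\{o\}$ implies that
$\int_1^\infty m^{-2}$ is finite. Hence
\[
u(t)=m(t)\int_t^\infty m^{-2}
\]
is a positive solution of $u''+G_mu=0$. It extends smoothly to $t=0$, with
$u(0)=1$.

Fix a small $\a$. For small $\eta$ we have $G^\eta\le\a^2/2$ everywhere, and
$|G^\eta|\le\a^2$ on $[0,1]$. Let $\chi$ be a smooth non-increasing function that
equals $1$ for $x\le4.5$ and $0$ for $x\ge5$, and set
\[
K(x)=\chi(x)\,\a^2+(1-\chi(x))\,G^\eta(x-4).
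\]
Then $K$ is as in Remark~\ref{rmk: w}, and $K(x)\ge G^\eta(x-4)$ for $x\ge4$.

On $[5,\infty)$ the functions $w$ and $u(\eta(x-4))$ solve the same equation. At
$x=5$ their logarithmic derivatives are $\ge\a/2$ and $O(\eta)$, respectively. So
for small $\eta$ their Wronskian is positive, the ratio $w/u(\eta(x-4))$ increases,
and $w$ is positive on $[-3,\infty)$.

Apply Proposition~\ref{prop: graft} to the resulting noncompact $Z$. Outside $Z_4$
the radial curvature is $\ge\a^2/2\ge G^\eta$. On $Z_4$ we have $r\ge x-4$. Since
$G^\eta$ is non-increasing, all sectional curvatures there are at least
$K(x)\ge G^\eta(x-4)\ge G^\eta(r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: open}]
If (a) holds, then by~\cite[Lemma 1.1]{BCI} the function $r$ has no critical points
other than $p$, and (b) follows from the critical point theory of~\cite{GrSh}.
Clearly (b) implies (c), and (c) implies (a) by Theorem~\ref{thm: open}.
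\end{proof}

\appendix

\section{A smoothing lemma}\label{sec: smoothing}

The following is the analog for radial curvature of Perelman's gluing
lemma~\cite{Per}. We use the form $\mathcal R$ of (\ref{form: radial}).

\begin{lem}\label{lem: smoothing}
Let $g_r$, $|r|\le r_0$, be a continuous family of metrics on a closed manifold,
smooth on $[-r_0,0]$ and on $[0,r_0]$, with $\mathcal R>c\,g_r$ on both intervals.
Suppose that $D=g'_{0-}-g'_{0+}$ is positive definite. Then $g_r$ can be changed in
an arbitrarily small neighborhood of $r=0$ to a smooth family with
$\mathcal R>c\,g_r$.
\end{lem}
\begin{proof}
Let $\chi\ge0$ be a smooth even function of integral $1$ that is supported in
$[-1,1]$ and non-increasing on $[0,1]$. Let $\bar g_r$ be the convolution of $g_r$,
in the variable $r$, with $\chi_\tau(r)=\tau^{-1}\chi(r/\tau)$. For $|r|\ge\tau$ it
differs from $g_r$ by $O(\tau)$, together with two $r$-derivatives. So we can
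interpolate between $\bar g_r$ and $g_r$ by a fixed cutoff function, and for small
$\tau$ only the range $|r|\le\tau$ needs to be checked.

In this range set $t=\int_r^\infty\chi_\tau$, and denote one-sided values at $r=0$
by the subscripts $\pm$. Up to errors $O(\tau)$ we have
\[
\bar g=g_0,\qquad \bar g'=t\,g'_-+(1-t)\,g'_+,\qquad
\bar g''=t\,g''_-+(1-t)\,g''_+-\chi_\tau(r)\,D .
\]
Substituting into (\ref{form: radial}) gives
\[
\bar{\mathcal R}=t\,\mathcal R_-+(1-t)\,\mathcal R_+
+\tfrac12\,\chi_\tau(r)\,D-\tfrac14\,t(1-t)\,Dg_0^{-1}D+O(\tau).
\]
By monotonicity of $\chi$ we have
$t(1-t)\le\min(t,1-t)\le\chi(r/\tau)=\tau\chi_\tau(r)$. So for small $\tau$ the two
terms containing $D$ have a nonnegative sum, and $\bar{\mathcal R}>c\,\bar g_r$.
\end{proof}

\end{document}
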